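\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate}

\newenvironment{enumerater}{\begin{enumerate}[\upshape (1)]}{\end{enumerate}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tw}{\widetilde{w}}
\newcommand{\goes}{\rightsquigarrow}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\setm}[2]{\{#1\mid#2\}}
\newcommand{\pair}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Up}{Up}
\DeclareMathOperator{\Low}{Low}

\numberwithin{equation}{section}
\newcommand{\name}{}
\newtheorem*{stat}{\name}
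\newenvironment{all}[1]{\renewcommand{\name}{#1}\begin{stat}}{\end{stat}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{One-sided Property H for all Artin--Tits groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\emph{Property~H} states that every word representing~$1$ can be emptied by defining relations, subword reversing, and free cancellation, with no insertion of $ss^{-1}$ or of $s^{-1}s$. Dehornoy and Godelle conjectured it for all Artin--Tits groups. We prove the following, for every Artin--Tits group~$A$ of finite rank, with positive monoid~$A^+$:
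\begin{itemize}
\item Either one of the two kinds of insertion can be dispensed with.
\item Padded multifraction reduction, together with Ore's rule $a/b\to ax/bx$, trivializes every multifraction representing~$1$.
\item Every action of~$A^+$ by injections, compatible with the lcms of pairs of generators, extends to an action of~$A$ on a larger set.
\item Every connected upper subset of~$A$ that is closed under left reversing is contractible. The case of the whole group is the $K(\pi,1)$ theorem.
\end{itemize}
Whether both kinds of insertion can be avoided at once is not settled here.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

\subsection{Background and highlights}

This paper proves each of the two halves of a conjecture of Dehornoy and Godelle, though not the two halves simultaneously. The conjecture belongs to a program whose aim is to recover an Artin--Tits group~$A$ from divisibility in its positive monoid~$A^+$, as Ore's Theorem does in spherical type.

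The tools of that program are subword reversing \cite{Dcomp} and multifraction reduction \cite{MR1,MR2}. The latter makes sense in every gcd-monoid, but it cannot work in that generality. Wehrung \cite{Weh} showed that the universal groups of gcd-monoids are as complicated as arbitrary groups, and Dehornoy and Wehrung \cite{DW} used his constructions to obtain a gcd-monoid that embeds into no group. Something specific to Artin--Tits monoids is thus needed.

Dehornoy and Godelle \cite{DG} conjectured that every Artin--Tits presentation has \emph{Property~H}: a word representing~$1$ can be brought to the empty word by \emph{special transformations} (cf. Definition~\ref{D:Moves}), none of which inserts a factor $ss^{-1}$ or $s^{-1}s$. By Dehornoy, Holt, and Rees \cite{DHR}, this is equivalent to the semi-convergence of multifraction reduction up to padding. It has been proved in type~FC \cite{DG} and in sufficiently large type \cite{GR}. Our results need no assumption on the Coxeter matrix.

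\begin{all}{Theorem~\ref{T:Main}}
Every word representing an element of~$A^+$ can be brought to a positive word by special transformations and insertions of factors~$ss^{-1}$. In particular, every word representing~$1$ can be emptied without inserting any~$s^{-1}s$. It can also be emptied without inserting any~$ss^{-1}$.
\end{all}

In the Cayley graph, ordered by $g\leq h$ if{f} $g^{-1}h\in A^+$, this says that a loop can be contracted without ever moving downward, except where an lcm of two generators dictates the move. One consequence is an Ore theorem for actions.

\begin{all}{Corollary~\ref{C:Ore}}
Let $A^+$ act on the right, by injections, on a set~$Y$, with $Ys\cap Yt=Y\Delta_{\set{s,t}}$ whenever $s\neq t$ and $m_{st}<\infty$. Then~$Y$ embeds equivariantly into an $A$-set.
\end{all}

Theorem~\ref{T:Main} has a counterpart in all dimensions. Call an upper subset~$U$ of~$A$ \emph{closed} if left reversing takes paths in~$U$ to paths in~$U$, and denote by~$\cD(U)$ the poset of all spherical cosets meeting~$U$.

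\begin{all}{Theorem~\ref{T:Contr}}
For every closed upper subset~$U$ of~$A$, all connected components of the posets~$U$ and~$\cD(U)$ are contractible.
\end{all}

The contractibility of $\cD(A^+)$ is due to Boyd, Charney, and Morris-Wright \cite{BCM}. That of~$\cD(A)$ is equivalent to the $K(\pi,1)$ conjecture \cite{CD}, and it was recently proved by OpenAI \cite{OA1}. The companion paper \cite{OA2} solves the word problem by computing with complexes of projective modules; that method does not say which transformations of words suffice.

The papers \cite{OA1,OA2} are the closest in method. We borrow from them the harmonic height of a spherical coset, the Perron--Frobenius argument for larger cosets, and the plan of lowering links and paths. The new point concerns smaller cosets. The sublevel sets of \cite{OA1} are studied in a whole spherical coset, whereas we may only use the part of the coset lying above a prescribed element. Proposition~\ref{P:Local} deals with every such cone. Its proof rests on an inequality that folds a square~$ss$ onto~$s$, and it takes the place of both the two-point estimate and the isolated-layer obstruction of \cite{OA1}. No result of \cite{OA1,OA2} is assumed.

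\subsection{Section by section summary of the paper}

\textbf{Section~\ref{S:Basic}} lists the classical facts that we use. In \textbf{Section~\ref{S:Upper}} we define the transformations of words and the closed upper subsets.

In \textbf{Section~\ref{S:Modules}} we let~$A$ act on complexes of modules over a preprojective algebra. Bounding the top degree of a complex gives an exhaustion of~$A$ by closed upper subsets, the first of which has~$A^+$ as a connected component.

\textbf{Section~\ref{S:Fold}} contains the folding argument, and \textbf{Section~\ref{S:Height}} translates it into a statement about heights.

We then go down the exhaustion one step at a time: for paths in \textbf{Section~\ref{S:Main}}, and for homotopy types in \textbf{Section~\ref{S:Contr}}.

\section{Notation and terminology}\label{S:Basic}

We fix a Coxeter matrix $(m_{st})$ on a finite set~$S$, with Coxeter group~$W$, Artin--Tits group~$A$, and Artin--Tits monoid~$A^+$. We regard $A^+$ as a submonoid of~$A$ (Paris \cite{Par}), and the Artin--Tits group~$A_T$ of a subset $T\subseteq S$ as a subgroup of~$A$ (van der Lek \cite{vdL}). The reduced words of an element $w\in W$ all represent the same element $\tw\in A^+$. A subset~$T$ is \emph{spherical} if~$W_T$ is finite. A \emph{spherical coset} is a set $hA_T$ with~$T$ spherical; it determines its \emph{type}~$T$.

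The following facts go back to \cite{BS,Del}.
\begin{itemize}
\item The monoid $A^+$ is a gcd-monoid. Every divisor of an element of~$A_T^+$ lies in~$A_T^+$.
\item A subset~$T$ is spherical if{f} it has a common left (equivalently, right) multiple, and then it has the same lcm~$\Delta_T$ on both sides. In particular, $R(a)=\setm{s\in S}{a\in A^+s}$ is spherical for every $a\in A^+$.
\item If~$T$ is spherical, then $A_T\cap A^+=A_T^+$, the poset $(A_T,\leq)$ is a lattice, $g\mapsto g\Delta_T$ is an automorphism of that lattice, and $[1,\Delta_T]=\setm{\tw}{w\in W_T}$.
\end{itemize}

\begin{lemma}\label{L:MinRep}
Let a spherical coset~$D$ of type~$J$ meet~$A^+$. Then $D\cap A^+=bA_J^+$, where~$b$ is the unique element of $D\cap A^+$ with $R(b)\cap J=\varnothing$.
\end{lemma}

\begin{proof}
Removing final letters in~$J$ takes any element of $D\cap A^+$ to such a~$b$. If~$b'$ is another one, then $bc=b'c'$ with $c,c'\in A_J^+$. The left lcm $ec=e'c'$ lies in~$A_J^+$ and right divides~$bc$. Hence~$e$ right divides~$b$, so $e=1$. Likewise $e'=1$, thus $b=b'$.
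\end{proof}

Let $(\alpha_s)$ be the canonical basis of~$\RR^S$. Vectors are compared coordinatewise. Set $B_{st}=-2\cos(\pi/m_{st})$, so that~$W$ acts by $sx=x-(Bx)_s\alpha_s$. Recall that $w\alpha_s\geq0$ if{f} $ws$ is longer than~$w$. A subset~$T$ is spherical if{f} the submatrix~$B_T$ is positive definite, and then~$B_T^{-1}$ has nonnegative entries. In that case, every vector indexed by $S\setminus T$ has a unique \emph{$T$-harmonic extension}, that is, an extension $x\in\RR^S$ with $(Bx)_t=0$ for all $t\in T$. This extension is linear and preserves nonnegativity.

Topological terms applied to a poset refer to its chain complex. Contractible spaces are nonempty. Besides the usual gluing arguments (cf. Bj\"orner \cite{Bjo}), we use the following facts from Quillen \cite[Section~1]{Qui}.
\begin{enumerate}[\upshape (Q1)]
\item An isotone map $f\colon P\to P$ with $f(p)\geq p$ for all~$p$ (or $f(p)\leq p$ for all~$p$) is a homotopy equivalence onto its image. Directed posets are contractible.
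\item An inclusion $P'\subseteq P$ is a homotopy equivalence if $\setm{q\in P'}{q\leq p}$ is contractible for every $p\in P$.
\item If a lower subset of $P\times P'$ has contractible fibers under both projections, then~$P$ and~$P'$ are homotopy equivalent.
\end{enumerate}

\section{Paths and closed upper subsets}\label{S:Upper}

A \emph{word} is a word on $S\cup S^{-1}$. A \emph{path} is a word together with a starting point in~$A$. It \emph{lies in} a subset of~$A$ if all its vertices do.

\begin{definition}\label{D:Moves}
The \emph{special transformations} of a word are the following:
\begin{itemize}
\item delete a factor $ss^{-1}$ or $s^{-1}s$, where $s\in S$;
\item replace a factor~$\bu$ by~$\bv$, or $\bu^{-1}$ by~$\bv^{-1}$, where $\bu=\bv$ is a defining relation;
\item (\emph{right reversing}) replace $s^{-1}t$ by $\bu\bv^{-1}$, where $s\bu=t\bv$ is a defining relation;
\item (\emph{left reversing}) replace $st^{-1}$ by $\bu^{-1}\bv$, where $\bu s=\bv t$ is a defining relation.
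\end{itemize}
We write $\bw\goes\bw'$ if~$\bw'$ is obtained from~$\bw$ by finitely many special transformations and insertions of factors $ss^{-1}$ with $s\in S$. The same notation applies to paths.
\end{definition}

If~$T$ is spherical, then reversing and deletions bring every word on $T\cup T^{-1}$ to the form $\bu^{-1}\bv$, and also to the form $\bu\bv^{-1}$, with $\bu,\bv$ positive words on~$T$ (see \cite{Dcomp}, or \cite[Section~1.3]{DG}).

\begin{lemma}\label{L:Cone}
Let $g\in A$ and let $\bu,\bv$ be positive words. If~$\bw$ labels a path from~$g\bu$ to~$g\bv$ lying in~$gA^+$, then $\bu^{-1}\bv\goes\bw$.
\end{lemma}

\begin{proof}
This is clear if~$\bw$ is empty. Otherwise, write the vertices of the path as $g\bc_0,\dots,g\bc_n$, with positive words~$\bc_i$, where $\bc_0=\bu$ and $\bc_n=\bv$. Insertions give
\[
\bu^{-1}\bv\goes(\bc_0^{-1}\bc_1)(\bc_1^{-1}\bc_2)\cdots(\bc_{n-1}^{-1}\bc_n)\,.
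\]
Either $\bc_i=\bc_{i-1}s$ or $\bc_{i-1}=\bc_is$ within~$A^+$, for some $s\in S$. Defining relations and deletions thus turn the $i$th factor into the $i$th letter of~$\bw$.
\end{proof}

\begin{definition}
A subset $U\subseteq A$ is \emph{upper} if $UA^+\subseteq U$. It is \emph{closed} if $hs^{-1},ht^{-1}\in U$ implies $h\Delta_{\set{s,t}}^{-1}\in U$, whenever $s\neq t$ and $m_{st}<\infty$. We denote by~$\cD(U)$ the set of all spherical cosets meeting~$U$, ordered by inclusion.

A \emph{cone} of a spherical coset~$C$ of type~$T$ is a subset $gA_T^+$ with $g\in C$. A \emph{filter} of~$C$ is the union of a nonempty directed family of cones.
\end{definition}

The sets~$A$ and~$A^+$ are closed upper subsets, and this class is stable under intersections and left translations. By Lemma~\ref{L:MinRep}, if a filter~$Q$ of~$C$ meets a spherical coset $D\subseteq C$, then $Q\cap D$ is a filter of~$D$. Any two points of a filter are joined within it by a path, through a common upper bound.

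\begin{lemma}\label{L:Closed}
Let~$U$ be a closed upper subset.
\begin{enumerater}
\item If a path~$\gamma$ lies in~$U$ and $\gamma\goes\gamma'$, then~$\gamma'$ lies in~$U$.
\item For every $C\in\cD(U)$, the set $U\cap C$ is a filter of~$C$.
\end{enumerater}
\end{lemma}

\begin{proof}
The vertices created by left reversing at a vertex~$h$ lie above $h\Delta_{\set{s,t}}^{-1}$. Those created by any other step lie above an old vertex. This proves~(1). Any two points of $U\cap C$ are joined by a path in $U\cap C$. Bringing it to the form $\bu^{-1}\bv$ produces a common lower bound in $U\cap C$, which proves~(2).
\end{proof}

\section{Closed upper subsets arising from preprojective algebras}\label{S:Modules}

We first unfold the Coxeter matrix into a graph, a classical device (cf. \cite{Cri,Par,HL}). Set
\[
\Omega=\prod_e\set{1,\dots,m_e-1}\,,\qquad
\nu(\omega)=\prod_e\sin(\pi\omega_e/m_e)>0\quad(\omega\in\Omega)\,,
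\]
where~$e$ ranges over the pairs $\set{s,t}$ with $3\leq m_{st}<\infty$. We say that the vertex $(s,\omega)\in S\times\Omega$ lies \emph{over}~$s$. For a pair $e=\set{s,t}$ as above, join $(s,\omega)$ to $(t,\omega')$ if $|\omega_e-\omega'_e|=1$ and $\omega,\omega'$ agree elsewhere. If $m_{st}=\infty$, join $(s,\omega)$ to $(t,\omega)$ by two edges. Finally, add a vertex~$o$, joined by two edges to each of the others. The resulting graph~$\Gamma$ is connected, loopless, and not Dynkin (we may assume $S\neq\varnothing$).

In the Weyl group of~$\Gamma$, let~$\sigma_s$ be the product of the~$|\Omega|$ commuting simple reflections over~$s$. Define a linear map $\rho\colon\RR^{S\times\Omega}\to\RR^S$ by $\rho(\alpha_{(s,\omega)})=\nu(\omega)\alpha_s$. The identity $\sin(k-1)\theta+\sin(k+1)\theta=2\cos\theta\sin k\theta$ gives $\rho\sigma_s=s\rho$.

If $s_1\cdots s_n$ is reduced in~$W$ and~$i$ lies over~$s_n$, then the root $\sigma_{s_1}\cdots\sigma_{s_{n-1}}\alpha_i$ is positive, because its image under~$\rho$ is. Hence $\sigma_{s_1}\cdots\sigma_{s_n}$ has length $n|\Omega|$. Now let $s\neq t$ and $m=m_{st}<\infty$. The part of~$\Gamma$ over $\set{s,t}$ is a disjoint union of paths with $m-1$ vertices, and it has $m|\Omega|$ positive roots. So both alternating products of~$m$ factors $\sigma_s,\sigma_t$ are reduced expressions of its longest element.

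Let~$\Lambda$ be the completed preprojective algebra of~$\Gamma$ over~$\mathbb{C}$, with vertex idempotents~$e_i$, one-dimensional simple left modules~$L_i$, and ideals $I_i=\Lambda(1-e_i)\Lambda$. We quote the following from Buan, Iyama, Reiten, and Scott \cite[Section~III.1]{BIRS}.

\begin{theorem}\label{T:BIRS}
Let $i_1\cdots i_n$ be a reduced word in the Weyl group of~$\Gamma$. The ideal $I=I_{i_1}\cdots I_{i_n}$ depends only on the element represented by that word, and $I\cong I_{i_1}\otimes^{\mathbf{L}}_\Lambda\cdots\otimes^{\mathbf{L}}_\Lambda I_{i_n}$. On either side, $I$ has a resolution of length at most~$1$ by finitely generated projectives. The functor $I\otimes^{\mathbf{L}}_\Lambda-$ is an autoequivalence of the derived category of~$\Lambda$, with inverse $\mathbf{R}\!\Hom_\Lambda(I,-)$. Moreover, $e_jI_i=e_j\Lambda$ for $j\neq i$, and there is an exact sequence
\[
0\to e_i\Lambda\to\bigoplus_{\text{edges }i\text{--}j}e_j\Lambda\to e_iI_i\to0\,.
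\]
\end{theorem}

From now on, a \emph{module} is a finite-dimensional left $\Lambda$-module~$M$ with $e_oM=0$. We denote by $d(M)\in\RR^S$ the image of its dimension vector under~$\rho$, and we say that~$M$ is \emph{supported on}~$T$ if $d(M)\in\RR^T$. Let~$\cC$ be the full subcategory of the derived category formed by the complexes whose total cohomology is a module. Let $\cC^{\leq0}$ consist of those with no cohomology in positive degrees. Set $\chi(X)=\sum_n(-1)^nd(H^nX)$.

For $X\in\cC$ and $s\in S$, let~$Xs$ be the result of applying all the functors $I_i\otimes^{\mathbf{L}}_\Lambda-$ with~$i$ over~$s$. By the above, this defines a right action of~$A$ on~$\cC$, up to isomorphism of functors. For a module~$M$ and $a\in A^+$, we set $M*a=H^0(Ma)$.

\begin{lemma}\label{L:Action}
The following statements hold, for $X\in\cC$, a module~$M$, and $w\in W$:
\begin{enumerater}
\item\label{outside}
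If $g\in A_T$, then $d(H^n(Xg))$ and $d(H^nX)$ agree outside~$T$, for all~$n$.
\item\label{ampl}
$\chi(X\tw)=w^{-1}\chi(X)$. If the cohomology of~$X$ lies in degrees $[p,q]$, then that of $X\tw$ lies in $[p-1,q]$ and that of $X\tw^{-1}$ lies in $[p,q+1]$.
\item\label{rexact}
For $a\in A^+$, the functor $-*a$ is right exact. If $X\in\cC^{\leq0}$, then $H^0(Xa)\cong(H^0X)*a$.
\item\label{notop}
$M*s$ has no simple quotient over~$s$.
\item\label{square}
$d(M*ssb)\geq d(M*sb)$, for all $s\in S$ and $b\in A^+$.
\item\label{kill}
If~$M$ is supported on a spherical subset~$T$, then $M*\Delta_T=0$.
\end{enumerater}
\end{lemma}

\begin{proof}
Items \eqref{outside}--\eqref{rexact} follow from Theorem~\ref{T:BIRS}, because reduced words unfold to reduced words and $-*a$ is a composite of functors $I_i\otimes_\Lambda-$.

Since $I_i^2=I_i$ and $I_iL_i=0$, no module $I_i\otimes_\Lambda N$ maps onto~$L_i$. The functors over~$s$ can be applied in any order, so \eqref{notop} follows. As $\Lambda/I_i\cong\mathbb{C}$, the module $N=M*s$ thus satisfies $I_iN=N$ for all~$i$ over~$s$. Hence each $I_i\otimes_\Lambda N$ maps onto~$N$. By right exactness, $N*s$ maps onto~$N$, and $N*sb$ maps onto $N*b$. This gives~\eqref{square}.

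Finally, $\Delta_T$ ends with each letter of~$T$. In~\eqref{kill}, the module $M*\Delta_T$ is therefore supported on~$T$ and has no simple quotient over~$T$.
\end{proof}

The next lemma is a form of the description of Mirkovi\'c--Vilonen polytopes by reflection functors, due to Baumann, Kamnitzer, and Tingley \cite{BK,BKT}.

\begin{lemma}\label{L:Polytope}
Let~$M$ be a module and let $w\in W_T$. Then $d(M*\tw)\geq w^{-1}d(M/N)$ for every submodule~$N$ of~$M$, with equality for some~$N$ supported on~$T$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:Action}, $d(M*\tw)\geq d((M/N)*\tw)\geq\chi((M/N)\tw)=w^{-1}d(M/N)$.

Applying $\tw^{-1}$ to the truncation triangle of~$M\tw$ gives a triangle $N\to M\to M'\to N[1]$, where $N=H^{-1}(M\tw)[1]\,\tw^{-1}$ has cohomology in degrees $[-1,0]$ and $M'=(M*\tw)\tw^{-1}$ in degrees $[0,1]$. The long exact sequence shows that~$N$ is a submodule of~$M$ with quotient~$M'$. It is supported on~$T$ by Lemma~\ref{L:Action}\eqref{outside}, and $d(M*\tw)=\chi(M'\tw)=w^{-1}d(M')$.
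\end{proof}

For $X\in\cC$, we set
\[
U_X=\setm{h\in A}{Xh\in\cC^{\leq0}}\,,\qquad
U'_X=U_{X[-1]}=\setm{h\in U_X}{H^0(Xh)=0}\,.
\]

\begin{lemma}\label{L:UX}
Each~$U_X$ is a closed upper subset of~$A$.
\end{lemma}

\begin{proof}
It is upper by Lemma~\ref{L:Action}\eqref{ampl}. Let $hs^{-1},ht^{-1}\in U_X$, set $\Delta=\Delta_{\set{s,t}}$, and suppose that $h\Delta^{-1}\notin U_X$. The top cohomology of $Xh\Delta^{-1}$ then lies in degree~$1$. For a simple quotient~$L_i$ of that cohomology,
\[
0\neq\Hom(Xh\Delta^{-1},L_i[-1])\cong\Hom(Xh,L_i\Delta[-1])
\cong\Hom\bigl(H^0(Xh),H^{-1}(L_i\Delta)\bigr)\,.
\]
The module $H^{-1}(L_i\Delta)$ is supported on $\set{s,t}$. Hence $H^0(Xh)$ has a simple quotient over~$s$ or~$t$, against Lemma~\ref{L:Action}\eqref{notop}.
\end{proof}

Set $L=\bigoplus_{i\neq o}L_i$. The sets $U_{L[k]}$, for $k\geq0$, increase and cover~$A$, and $U'_{L[k]}=U_{L[k-1]}$. The following test adapts an argument of Brav and Thomas \cite{BT}.

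\begin{lemma}\label{L:Base}
Let $a\in A^+$ and $t\in S$. If $at^{-1}\in U_L$, then $at^{-1}\in A^+$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:Action}\eqref{notop}, it suffices to prove that $L*a$ has a simple quotient over~$t$ whenever $t\notin R(a)$. We use induction on the length of~$a$, the case $a=1$ being clear.

Let $s\in R(a)$. Write $a=a'b$, where~$b$ is an alternating word on $\set{s,t}$ ending with~$s$, of maximal length. As $t\notin R(a)$, that length is less than~$m_{st}$. Let $r\in\set{s,t}$ be the letter for which~$rb$ is alternating. Then $r\notin R(a')$, so $L*a'$ maps onto some~$L_i$ with~$i$ over~$r$, and $L*a$ maps onto $L_i*b$. Since~$rb$ is a reduced word, $\chi(L_ib)$ is a positive multiple of a positive root, thus $L_i*b\neq0$. That module is supported on $\set{s,t}$ and has no simple quotient over~$s$. So it has one over~$t$.
\end{proof}

\section{Folding in a spherical coset}\label{S:Fold}

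In this section and the next one, we fix $X\in\cC$ and write $d(h)=d(H^0(Xh))$. On a spherical coset~$C$ of type~$T$, the coordinates of~$d(h)$ outside~$T$ are constant. Following \cite{OA1}, we consider their $T$-harmonic extension $x(C)\geq0$. It is fixed by~$W_T$.

\begin{definition}
Let $Q\subseteq U_X$ be a filter of a spherical coset~$C$ of type~$T$. For $h\in Q$, set $\delta(h)=d(h)-x(C)\in\RR^T$. A \emph{cell} of $(C,Q)$ is a spherical coset $D\subsetneq C$ meeting~$Q$. If~$D$ has type~$J$ and $t\in T\setminus J$, then~$\delta_t$ takes a constant value $\delta_t(D)$ on $D\cap Q$. We call~$D$ \emph{negative} if one of those values is negative, and \emph{null} if they all vanish.
\end{definition}

Thus a cell~$D$ is null if{f} $x(D)=x(C)$.

\begin{proposition}\label{P:Local}
Suppose that $(C,Q)$ has a negative cell. Then:
\begin{enumerater}
\item\label{contr}
the poset of all negative cells is contractible;
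\item\label{null}
every null cell contains a negative cell.
\end{enumerater}
\end{proposition}

Both statements pass to directed unions, so we may assume that~$Q$ is a cone~$gA_T^+$. Replacing~$X$ by~$Xg$, we assume until the end of this section that $C=A_T$ and $Q=A_T^+$. Set $\Delta=\Delta_T$.

Let~$E$ be the dual space of~$\RR^T$, divided into facets by the reflection hyperplanes of~$W_T$. Every $z\in E$ can be written $z=wy$, where $w\in W_T$ and $\pair{y}{\alpha_t}\geq0$ for all $t\in T$. Set $J(y)=\setm{t\in T}{\pair{y}{\alpha_t}=0}$. Both~$y$ and $wW_{J(y)}$ are determined by~$z$. So, for $a\in Q$ and $z\neq0$, we may define the cell
\[
D_a(z)=a\tw A_{J(y)}\,.
\]
This identifies the nonzero facets, in an order-reversing way, with the poset~$\cA_a$ of all cells meeting $[a,a\Delta]$. Now set $M_a=H^0(Xa)$ and
\begin{equation}\label{Eq:Fa}
F_a(z)=\max_N\,\pair{z}{d(M_a/N)-x(C)}\,,
\end{equation}
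where~$N$ ranges over the submodules of~$M_a$ supported on~$T$. The function~$F_a$ is convex and positively homogeneous. By Lemma~\ref{L:Polytope}, $F_a(wy)=\pair{y}{\delta(a\tw)}$. Hence a member of~$\cA_a$ is negative if{f} its facet meets $\set{F_a<0}$, and it is negative or null if{f} its facet meets $\set{F_a\leq0}$.

\begin{lemma}\label{L:Fold}
Let $a\in Q$, $s\in T$, and $z\neq0$ with $\pair{z}{\alpha_s}\geq0$. Then
\[
D_a(sz)=D_{as}(z)\quad\text{and}\quad F_a(sz)=F_{as}(z)\leq F_{as}(sz)\,.
\]
\end{lemma}

\begin{proof}
We can write $z=wy$ with~$sw$ longer than~$w$. Both cells are then $as\tw A_{J(y)}$, and $F_a(sz)=F_{as}(z)=\pair{y}{\delta(as\tw)}$. On the other hand, $F_{as}(sz)=\pair{y}{\delta(ass\tw)}$. Apply Lemma~\ref{L:Action}\eqref{square}.
\end{proof}

\begin{lemma}\label{L:Overlap}
Let $a,b\in Q$ with $b\nleq a$, and let $D_b(z)\in\cA_a$. Then $\pair{z}{\alpha_s}\geq0$ for some $s\in R(b)$.
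\end{lemma}

\begin{proof}
Set $D=D_b(z)$. Pick $h\in D\cap[a,a\Delta]$ and $h'\in D\cap[b,b\Delta]$, and a common lower bound $g\in D$ of~$h$ and~$h'$. Since $a\wedge b<b$, there is $s\in R(b)$ with $a\wedge b\leq bs^{-1}$. Then
\[
g\leq a\Delta\wedge b\Delta=(a\wedge b)\Delta\leq bs^{-1}\Delta\,.
\]
The element $h''=h'\wedge bs^{-1}\Delta$ thus lies between~$g$ and~$h'$, so it belongs to~$D$. Moreover, $b\leq h''\leq bs^{-1}\Delta$, that is, $h''=b\tw$ with~$sw$ longer than~$w$. Hence~$z$ lies in the closed chamber of~$w$, on which $\pair{-}{\alpha_s}\geq0$.
\end{proof}

\begin{proof}[Proof of Proposition~\textup{\ref{P:Local}\eqref{contr}}]
The facets meeting a nonempty convex subset~$O$ of $E\setminus\set{0}$ form a contractible poset. Indeed, the open star of each of them meets~$O$ in a nonempty convex set, so the natural map from~$O$ to that poset is a weak equivalence (McCord \cite[Theorem~6]{McC}).

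Let $O_b=\set{F_b<0}$ and let~$\cN_b$ be the set of negative cells in~$\cA_b$. By the above, $\cN_b$ is empty or contractible. A chain of negative cells lies in any~$\cN_b$ containing its least element. So we can build the chain complex of all negative cells by adding those of the~$\cN_b$ one at a time, with~$b$ of nondecreasing length.

Let $b\neq1$ and $O_b\neq\varnothing$. By Lemmas~\ref{L:Fold} and~\ref{L:Overlap}, the part of~$\cN_b$ already present is the union, over $s\in R(b)$, of the subcomplexes given by the facets meeting $O_b\cap\set{\pair{-}{\alpha_s}\geq0}$. Start from any $z\in O_b$, and replace~$z$ by~$sz$ as long as $\pair{z}{\alpha_s}<0$ for some $s\in R(b)$. This process stops, because~$W_T$ is finite, and it stays in~$O_b$ by Lemma~\ref{L:Fold}. Hence those convex sets have a common point. A facet meeting one of the half-spaces is contained in it, so all intersections of our subcomplexes are contractible, and so is their union.

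Therefore, adding~$\cN_b$ does not change the homotopy type. It follows that~$\cN_1$ is nonempty and that the whole poset is contractible.
\end{proof}

\begin{proof}[Proof of Proposition~\textup{\ref{P:Local}\eqref{null}}]
We use induction on~$|T|$. Observe that a cell contains a negative cell if{f} it contains some $h\in Q$ with $\delta(h)\ngeq0$.

\subsection*{Case 1}
$T=\set{s}$. Set $c_n=\delta_s(s^n)$. For all $n\geq0$, Lemma~\ref{L:Polytope} gives $c_n+c_{n+1}\geq0$, and Lemma~\ref{L:Action}\eqref{square} gives $c_{n+1}\leq c_{n+2}$. So $c_n<0$ forces $n\leq1$ and $c_k>0$ for all $k\neq n$. There is no null cell.

\subsection*{Case 2}
$T=T_1\sqcup T_2$, where~$T_1$ and~$T_2$ are nonempty and commute. For $a_i\in A_{T_i}^+$, the $T_1$-part of $\delta(a_1a_2)$ is the value at~$a_1$ of the function~$\delta$ attached to $(A_{T_1},A_{T_1}^+)$. By symmetry, we may assume that the latter function takes a value $\ngeq0$. Let $D=D_1\times D_2$ be a null cell. Then~$D_1$ is either~$A_{T_1}$ or a null cell of $(A_{T_1},A_{T_1}^+)$. By induction, such a value is taken on $D_1\cap A_{T_1}^+$. So~$D$ contains a negative cell.

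\subsection*{Case 3}
$T$ is irreducible and $|T|\geq2$. Call a cell \emph{flat} if it is null and contains no negative cell.

Let~$D$ be flat, and let~$D'$ be a negative or null cell comparable with~$D$. We claim that~$D'$ is flat. This is clear if $D'\subseteq D$. If $D\subsetneq D'$, then~$D'$ is null, so the function~$\delta$ of $(D',D'\cap Q)$ is the restriction of ours. The claim follows from the induction hypothesis, applied to that pair and its null cell~$D$.

Set $P_a=\setm{z\neq0}{F_a(z)\leq0}$. By the claim, flatness of~$D_a(z)$ is preserved when~$z$ moves along a segment in~$P_a$.

Suppose that $D_{as}(z)$ is flat. We prove that~$\cA_a$ contains a flat cell. If $\pair{z}{\alpha_s}\geq0$, this is Lemma~\ref{L:Fold}. Otherwise that lemma gives $sz\in P_{as}$, and it suffices to join~$z$ to~$sz$ by segments in~$P_{as}$. By convexity one segment will do, unless $sz=-z$.

Suppose that $sz=-z$. Then~$z$ is a nonzero multiple of the form $u\mapsto(Bu)_s$, so $\pair{z}{\alpha_r}\neq0$ for some $r\in T\setminus\set{s}$. As $F_{as}(\pm z)\leq0$, all terms of the maximum \eqref{Eq:Fa} vanish at~$z$. Thus $\pair{z}{d(N)}=0$ for every submodule~$N$ of~$M_{as}$ supported on~$T$. Applying this to the terms of a composition series, we see that no such~$N$ has a composition factor over~$r$. Hence the $r$th coordinate form $z_r\in E$ satisfies $F_{as}(\pm z_r)=\pm\delta_r(as)$, and one of $\pm z_r$ lies in~$P_{as}$. That point vanishes at~$\alpha_s$, so it is not proportional to~$z$. The segments joining it to~$z$ and to~$-z$ therefore lie in~$P_{as}$, as required.

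Consequently, if there is a flat cell, then there is one of the form~$D_1(z)$. By the proof of~\eqref{contr}, there is~$z'$ with $F_1(z')<0$. The function~$F_1$ is negative on the segment from~$z$ to~$z'$, except at~$z$, so that segment lies in~$P_1$. Hence the negative cell $D_1(z')$ is flat, a contradiction.
\end{proof}

\section{Heights of spherical cosets}\label{S:Height}

There are only countably many vectors~$x(C)$. We can thus choose numbers $\lambda_s>0$ such that the \emph{height}
\[
\hgt(C)=\sum_{s\in S}\lambda_sx_s(C)
\]
determines~$x(C)$. Only finitely many heights lie below any given bound, because the coordinates of~$x(C)$ outside the type of~$C$ are sums of numbers~$\nu(\omega)$.

\begin{lemma}\label{L:Zero}
A spherical coset meeting~$U'_X$ has height~$0$. If~$C$ has height~$0$ and type~$T$, then $h\Delta_T\in U'_X$ for every $h\in C\cap U_X$.
\end{lemma}

\begin{proof}
For $h\in C$, the height of~$C$ is~$0$ if{f} $H^0(Xh)$ is supported on~$T$. Apply Lemma~\ref{L:Action}\eqref{kill}.
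\end{proof}

Denote by $\Up(C)$ the poset of all spherical cosets containing~$C$ and of height less than $\hgt(C)$. For a filter $Q\subseteq U_X$ of~$C$, denote by $\Low(C,Q)$ the poset of all cells of $(C,Q)$ of height less than $\hgt(C)$. The idea of the next lemma comes from \cite{OA1}.

\begin{lemma}\label{L:Up}
The poset $\Up(C)$ is empty if $Bx(C)\leq0$, and contractible otherwise. In particular, whether it is empty depends only on $\hgt(C)$.
\end{lemma}

\begin{proof}
Let~$T$ be the type of~$C$. Set $x=x(C)$ and $Z=\setm{s}{(Bx)_s>0}$. Let~$K$ be an irreducible component of $T\cup Z$ meeting~$Z$. By the Perron--Frobenius Theorem, the least eigenvalue~$\mu$ of~$B_K$ has an eigenvector~$p$ with positive entries. Since $x\geq0$,
\[
\mu\,(p\cdot x|_K)=p\cdot B_K(x|_K)\geq p\cdot(Bx)|_K>0\,,
\]
so $\mu>0$. Hence $T\cup Z$ is spherical.

If $C'\supseteq C$ has spherical type~$T'$, then $x-x(C')$ is supported on~$T'$, where it equals $B_{T'}^{-1}\bigl((Bx)|_{T'}\bigr)$. Thus $C'\notin\Up(C)$ if $T'\cap Z=\varnothing$, and $C'\in\Up(C)$ if $T\subsetneq T'\subseteq T\cup Z$. When $Z\neq\varnothing$, the assignment $T'\mapsto T\cup(T'\cap Z)$ therefore retracts $\Up(C)$ onto a subposet with a largest element. Apply~(Q1).
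\end{proof}

\begin{lemma}\label{L:Low}
If $\Low(C,Q)$ is nonempty, then it is contractible, and so is $\Low(D,D\cap Q)$ for every cell~$D$ with $\hgt(D)=\hgt(C)$.
\end{lemma}

\begin{proof}
Let~$C$ have type~$T$ and let~$D$ be a cell of type~$J$. Then $x(D)-x(C)$ is the $J$-harmonic extension of the vector with coordinates $\delta_t(D)$ on $T\setminus J$ and~$0$ outside~$T$. Hence every member of $\Low(C,Q)$ is negative. Conversely, $\Low(C,Q)$ contains the \emph{totally negative} cells, that is, those with $\delta_t(D)<0$ for all $t\in T\setminus J$.

Enlarging the type of a negative cell~$D$ by all~$t$ with $\delta_t(D)\geq0$ defines an isotone retraction onto the totally negative cells. By~(Q1), $\Low(C,Q)$ is thus homotopy equivalent to the poset of negative cells, and Proposition~\ref{P:Local}\eqref{contr} applies.

If $\hgt(D)=\hgt(C)$, then $x(D)=x(C)$, so~$D$ is null. By Proposition~\ref{P:Local}\eqref{null}, the pair $(D,D\cap Q)$ has a negative cell. The argument above then applies to that pair.
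\end{proof}

\section{One-sided Property H}\label{S:Main}

We now lower paths. The point to watch is that every modification is a permitted transformation of the underlying word.

\begin{proposition}\label{P:Push}
Let $X\in\cC$, and let~$\gamma$ be a path in~$U_X$ with both endpoints in~$U'_X$. Then $\gamma\goes\gamma'$ for some path~$\gamma'$ in~$U'_X$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{L:Closed} and~\ref{L:UX}, every transform of~$\gamma$ lies in~$U_X$. A \emph{subdivision} of a path is a factorization $\gamma_0\cdots\gamma_n$ into possibly empty paths, together with spherical cosets $C_0,\dots,C_n$, such that~$\gamma_i$ lies in~$C_i$, consecutive cosets are comparable, and $C_0,C_n$ are the singletons of the endpoints. Every path has one, made of its vertices and edges. By Lemma~\ref{L:Zero}, $C_0$ and~$C_n$ have height~$0$.

Among all subdivisions of all transforms of~$\gamma$, choose one for which the largest height~$c$ of a term is minimal and, subject to this, the number of terms of height~$c$ is minimal. Suppose that $c>0$, and let~$i$ be the first index with $\hgt(C_i)=c$. Then $\hgt(C_{i-1})<c$ and $\hgt(C_{i+1})\leq c$. We shall reach a contradiction by replacing~$C_i$ with terms of height less than~$c$.

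\subsection*{Case 1}
$C_i$ lies between~$C_{i-1}$ and~$C_{i+1}$ for inclusion. Delete~$C_i$, and attach~$\gamma_i$ to the piece lying in the larger neighbor.

\subsection*{Case 2}
Both neighbors properly contain~$C_i$. Then $C_{i-1}\in\Up(C_i)$. Either $C_{i+1}\in\Up(C_i)$, or $\hgt(C_{i+1})=c$. In the latter case, $\Up(C_{i+1})$ is a nonempty subset of $\Up(C_i)$ by Lemma~\ref{L:Up}. Since $\Up(C_i)$ is connected, in both cases we can link~$C_{i-1}$ to~$C_{i+1}$ by a sequence of successively comparable members of $\Up(C_i)$. They all contain the endpoint of~$\gamma_i$. Give them empty pieces, and attach~$\gamma_i$ to~$\gamma_{i-1}$.

\subsection*{Case 3}
Both neighbors are properly contained in~$C_i$. Let~$T$ be the type of~$C_i$. Bring~$\gamma_i$ to the form $\bu^{-1}\bv$, with $\bu,\bv$ positive words on~$T$, and let~$g$ be its lowest vertex. Then $Q=gA_T^+\subseteq U_X$, both neighbors are cells of $(C_i,Q)$, and $C_{i-1}\in\Low(C_i,Q)$. By Lemma~\ref{L:Low}, that poset is connected and has a member contained in~$C_{i+1}$. So there are successively comparable cells
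\[
C_{i-1}=D_0,\ D_1,\ \dots,\ D_r=C_{i+1}\,,\qquad\hgt(D_j)<c\text{ for }j<r\,.
\]
Choose a point in each $D_{j-1}\cap D_j\cap Q$. Within the filters $D_j\cap Q$, join the starting point of~$\gamma_i$, these points in order, and the endpoint of~$\gamma_i$. The resulting path lies in~$Q$, so it is a transform of $\bu^{-1}\bv$ by Lemma~\ref{L:Cone}. Attach its first and last pieces to~$\gamma_{i-1}$ and~$\gamma_{i+1}$, and replace~$C_i$ by $D_1,\dots,D_{r-1}$.

\medskip
Therefore $c=0$. At the junction of~$\gamma_{i-1}$ and~$\gamma_i$, insert $\bc\bc^{-1}$, where~$\bc$ is a positive word for~$\Delta_J$ and~$J$ is the type of $C_{i-1}\cap C_i$. Attach~$\bc$ to~$\gamma_{i-1}$ and~$\bc^{-1}$ to~$\gamma_i$. Each piece still lies in its spherical coset, and by Lemma~\ref{L:Zero} its endpoints now lie in~$U'_X$. Bring each piece to the form $\bu\bv^{-1}$. All its vertices then lie above one of its endpoints, thus in~$U'_X$.
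\end{proof}

\begin{theorem}\label{T:Main}
If a word~$\bw$ represents an element of~$A^+$, then $\bw\goes\bu$ for some positive word~$\bu$. In particular, $\bw$ represents~$1$ if{f} it can be emptied by special transformations and insertions of factors~$ss^{-1}$. The latter statement also holds with~$s^{-1}s$ in place of~$ss^{-1}$.
\end{theorem}

\begin{proof}
The path labeled~$\bw$ from~$1$ lies in some~$U_{L[k]}$, and its endpoints lie in $A^+\subseteq U_L$. Applying Proposition~\ref{P:Push} to $L[k],\dots,L[1]$ in turn, we transform it into a path in~$U_L$. By Lemma~\ref{L:Base}, that path lies in~$A^+$. If its label starts with $\bu t^{-1}$, where~$\bu$ is positive, then defining relations make~$\bu$ end with~$t$, and we delete~$tt^{-1}$. Repeating this removes all negative letters.

A positive word representing~$1$ is empty. The last statement follows by applying the automorphism $s\mapsto s^{-1}$ of~$A$, which permutes the special transformations.
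\end{proof}

\begin{corollary}\label{C:Ore}
Let $A^+$ act on the right, by injections, on a set~$Y$, with $Ys\cap Yt=Y\Delta_{\set{s,t}}$ whenever $s\neq t$ and $m_{st}<\infty$. Then~$Y$ embeds equivariantly into an $A$-set.
\end{corollary}

\begin{proof}
Let~$s^{-1}$ act as the partial inverse of~$s$. If~$y\bw$ is defined and $\bw\goes\bw'$, then~$y\bw'$ is defined and equal to~$y\bw$. Only left reversing needs a comment: if $ys=y't$ and $\bu s=\bv t$ is a defining relation, then by assumption and injectivity, $y=z\bu$ and $y'=z\bv$ for some $z\in Y$.

Now form the quotient of $Y\times A$ by the relations $(ys,g)\sim(y,sg)$, with~$A$ acting on the second factor. If $(y,1)\sim(y',1)$, then $y'=y\bw$ for a word~$\bw$ representing~$1$. By Theorem~\ref{T:Main}, $y'=y$.
\end{proof}

A \emph{multifraction} $\ba=a_1/\cdots/a_n$ is a finite sequence in~$A^+$, representing $a_1a_2^{-1}a_3\cdots$. Dehornoy's \emph{reduction} \cite{MR1} at an even level~$i$ replaces $a_{i-1}/a_i/xb$ by $a_{i-1}x'/a'/b$, where $a_ix'=xa'$ is the right lcm of~$a_i$ and~$x$. At odd levels $i\geq3$ the rule is the mirror image, and at level~$1$ it removes a common right divisor of~$a_1$ and~$a_2$. Call \emph{expansion} the replacement of $a_i/a_{i+1}$ by $a_ix/a_{i+1}x$, for~$i$ \emph{odd}. Denote by~$\one_p$ the sequence of~$p$ entries~$1$.

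\begin{corollary}\label{C:Multi}
A multifraction~$\ba$ represents~$1$ if{f}, for some~$p$, reductions and expansions bring $\one_{2p}/\ba$ to a multifraction with all entries~$1$.
\end{corollary}

\begin{proof}
The condition is clearly sufficient. Say that a word $\bw_1\bw_2^{-1}\bw_3\cdots$ \emph{spells}~$\ba$ if each~$\bw_i$ is a positive word for~$a_i$. A reduction across an entry~$1$ moves the first letter spelled by the next entry two places to the left. Moving letters one by one, from first to last, we see that if the same word spells~$\ba$ and~$\bb$, then $\one_{2p}/\ba$ reduces to some $\bb/\one_q$ for large~$p$.

Let $\bw\goes\bw'$ be a single step. By inserting entries~$1$, we find a multifraction~$\bb$ spelled by~$\bw$ in which the affected factor occupies entries of its own, surrounded by entries~$1$. A defining relation leaves~$\bb$ unchanged. An insertion is an expansion of~$\bb$, and a deletion or a reversing is a reduction of~$\bb$. Hence, if the condition holds for all multifractions spelled by~$\bw'$, then it holds for all those spelled by~$\bw$. Apply Theorem~\ref{T:Main}.
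\end{proof}

\begin{remark}
Property~H itself does not follow from our proof. In Case~3 of Proposition~\ref{P:Push} the new path stays above~$g$, but nothing in the argument keeps it below the join of the vertices of~$\gamma_i$, as special transformations would.
\end{remark}

\section{Contractibility of closed upper subsets}\label{S:Contr}

The first assertion below is the theorem of \cite{BCM}. We include a short proof.

\begin{lemma}\label{L:Compare}
The poset $\cD(A^+)$ is contractible. Every upper subset~$U$ of~$A$ is homotopy equivalent to~$\cD(U)$.
\end{lemma}

\begin{proof}
The spherical cosets containing a given $b\in A^+$ form a poset with a least element. Add these posets one at a time, with~$b$ of nondecreasing length. By Lemma~\ref{L:MinRep}, $bA_T$ is already present if{f}~$T$ meets~$R(b)$. For $b\neq1$, those cosets form a contractible poset, by~(Q1) and the inclusions $T\supseteq T\cap R(b)\subseteq R(b)$. This proves the first assertion.

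The pairs $(h,C)$ such that~$C$ meets~$hA^+$ form a lower subset of $U\times\cD(U)^{\mathrm{op}}$. The fiber over~$h$ is a translate of $\cD(A^+)$. The fiber over~$C$ is directed, because $C\cap U$ is directed and cofinal in it. Apply~(Q3).
\end{proof}

Say that an inclusion of posets is \emph{tame} if it is a homotopy equivalence onto a union of connected components.

\begin{proposition}\label{P:Tame}
Let $X\in\cC$ and let $U\subseteq U_X$ be a closed upper subset. Then the inclusion $\cD(U\cap U'_X)\subseteq\cD(U)$ is tame.
\end{proposition}

\begin{proof}
Filter $\cD=\cD(U)$ by height. By Lemma~\ref{L:Zero}, its part of height~$0$ is $\cD(U\cap U'_X)$. It thus suffices to prove that $\cD_{<c}\subseteq\cD_{\leq c}$ is tame for each $c>0$. Write $\Low(C)=\Low(C,C\cap U)$, which makes sense by Lemma~\ref{L:Closed}. Call a coset $C\in\cD$ of height~$c$ \emph{inert} if $\Up(C)$ and $\Low(C)$ are both empty.

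Let~$C$ be inert and let $C'\in\cD_{\leq c}$ be comparable with~$C$. Then $\hgt(C')=c$, so $\Up(C')$ is empty by Lemma~\ref{L:Up}. Also $\Low(C')$ is empty: this is clear if $C'\subseteq C$, and follows from Lemma~\ref{L:Low} if $C\subsetneq C'$. Hence the inert cosets form a union of components of~$\cD_{\leq c}$.

Add the other cosets of height~$c$ to~$\cD_{<c}$, by increasing cardinality of their type. When~$C$ is added, its link is the join of $\Up(C)$ and of
\[
P=\setm{D\in\cD}{D\subsetneq C\text{ and }\hgt(D)\leq c}\,.
\]
If $\Up(C)$ is nonempty, then it is contractible. Otherwise $\Low(C)$ is nonempty, so~$P$ is contractible by Lemma~\ref{L:Low} and~(Q2). In both cases the link is contractible, and the homotopy type does not change.
\end{proof}

\begin{theorem}\label{T:Contr}
For every closed upper subset~$U$ of~$A$, all connected components of the posets~$U$ and~$\cD(U)$ are contractible.
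\end{theorem}

\begin{proof}
By Lemma~\ref{L:Compare}, it suffices to consider~$\cD(U)$. Each component contains a singleton, which we may assume to be~$\set{1}$ after a left translation. Let~$K_k$ be the component of~$\set{1}$ in $\cD(U\cap U_{L[k]})$. Our component is the increasing union of the~$K_k$, and each inclusion $K_{k-1}\subseteq K_k$ is a homotopy equivalence by Proposition~\ref{P:Tame}.

If a spherical coset~$C$ meets~$A^+$, then Lemma~\ref{L:Base}, applied along paths in the filter $C\cap U_L$, shows that $C\cap U_L\subseteq A^+$. Hence $K_0=\cD(A^+)$, which is contractible.
\end{proof}

Wehrung \cite{Weh} shows that any group occurs as a free factor of the universal group of a gcd-monoid of the form~$\Upsilon(P)$, the interval monoid of a poset~$P$. The posets of Theorem~\ref{T:Contr} lie at the opposite extreme.

\begin{corollary}
The interval monoid of a connected closed upper subset~$U$ of~$A$ is a gcd-monoid with free universal group.
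\end{corollary}

\begin{proof}
Since~$A^+$ is a gcd-monoid and~$U$ is upper, the principal filters of~$U$ are meet-semilattices and its principal ideals are join-semilattices. By \cite[Sections~6 and~7]{Weh}, $\Upsilon(U)$ is thus a gcd-monoid, and its universal group is the free product of~$\pi_1(U)$ and a free group.
\end{proof}

Our last example shows that left reversing cannot be omitted from Theorem~\ref{T:Main}, nor closedness from Theorem~\ref{T:Contr}.

\begin{example}
Let~$A^+$ be the direct product of the free monoids on $\set{a,c}$ and on $\set{b,d}$, and let $U=A^+\setminus\set{1}$, a connected upper subset. Send each $h\in U$ to the set of generators left dividing~$h$. This is an isotone map from~$U$ to the face poset of the four-cycle $a,b,c,d$. The word
\[
\bw=ba^{-1}cb^{-1}dc^{-1}ad^{-1}
\]
labels the loop $a,ab,b,bc,c,cd,d,da,a$ in~$U$, whose image goes once around that cycle. Hence~$U$ is not simply connected. Apart from left reversing, every step of~$\goes$ modifies a path inside a contractible subposet~$hA^+$, where~$h$ is one of its vertices. Such steps keep the loop in~$U$ and preserve its homotopy class, so they cannot empty~$\bw$.
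\end{example}

\end{document}
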